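\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\sn}{\smallskip\noindent}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\bn}{\bigskip\noindent}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tl}{\triangleleft}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf Commutator Representations of Differential Calculi on
Compact Quantum Groups and Quantum Flag Manifolds}
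\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\Gamma$ be any finite-dimensional left-covariant $\ast$-calculus on the
$q$-deformation $G_q$ of a simply connected compact simple Lie group. For every
$\ast$-representation $\pi$ of $\Oo(G_q)$ supported on the big cell we determine
all symmetric operators $F$ whose commutators with $\pi$ represent $\Gamma$. No
admissibility condition is imposed. For an arbitrary compact quantum group, and
for quantum flag manifolds, we prove that a finite-dimensional left-covariant
$\ast$-calculus has a faithful representation by bounded commutators if and only
if its cotangent module is unitarizable. On $G_q$ only calculi coming from the
maximal torus have this property. On a non-irreducible quantum flag manifold no
calculus of classical dimension has it.
\end{abstract}
Subj. Class.: Quantum groups, Non-commutative geometry

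\bn
{\bf 1. Introduction}

\mn
A differential calculus on a quantum group can be prescribed algebraically, by
the covariance requirements of Woronowicz [22]. It can also be prescribed
analytically, as in the work of Connes [4], by the commutators
$[\ii F,\pi(x)]$ of a symmetric operator $F$ with a $\ast$-representation $\pi$.
A pair $(\pi,F)$ whose commutators satisfy the relations of a given covariant
calculus is called a commutator representation of that calculus. One would like
to know all such pairs, and to know when the commutators can be bounded, as they
must be in a spectral triple.

Schm\"udgen [14] studied both questions for the $3D$- and $4D_\pm$-calculi on
$SU_q(2)$. He classified the commutator representations of the $3D$-calculus
under a hypothesis on the domain of $F$, called admissibility, and he proved
that for all three calculi bounded commutators must vanish. In [15] he showed
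that each finite-dimensional left-covariant $\ast$-calculus on a compact quantum
group has at least one faithful commutator representation, in general an
unbounded one. \'Ca\'ci\'c [1] extended the obstruction to boundedness to a class
of calculi on quantum principal $U(1)$-bundles. In the other direction,
Kr\"ahmer [11] represented the Heckenberger--Kolb calculi [5] on irreducible
quantum flag manifolds by bounded commutators. We know of no classification
beyond [14], and of no general criterion for boundedness.

Our main results are Theorems 1--4 in Section 4; they are proved in Section 7.
Theorem 1 extends the classification from one calculus on $SU_q(2)$ to all
finite-dimensional left-covariant $\ast$-calculi on all $G_q$, and it removes the
admissibility hypothesis. It applies to the $\ast$-representations supported on
the big cell, among them the GNS representation of the Haar state. Theorem 2
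provides faithful admissible representations. Theorem 3 is a necessary and
sufficient condition for the existence of a faithful bounded commutator
representation. It holds for every compact quantum group and for a class of
homogeneous spaces containing all quantum flag manifolds. Theorem 4 shows that
the obstruction found in [14] is present in every compact quantum group which is
not of Kac type, and it lists the calculi on $G_q$ that escape it.

Sections 2 and 3 contain the definitions and the facts we quote. In Section 5 we
work out the $4D_\pm$-calculus. It has one more family of solutions than was
found in [14], so Theorem 2 of that paper needs to be corrected. In Section 6 we
show that a faithful bounded representation of a calculus of classical dimension
can exist on a quantum flag manifold only if the flag manifold is irreducible.

We use Sweedler's notation $\Delta(x)=x_{(1)}\otimes x_{(2)}$, and
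$\omega_{(-1)}\otimes\omega_{(0)}$ for left coactions. Scalar products are linear
in the first variable. We write $\pi(\A)\D$ for the linear span of the vectors
$\pi(x)\xi$ with $x\in\A$, $\xi\in\D$. Throughout, $0<q<1$.

\bn
{\bf 2. Commutator representations and the adjoint action}

\mn
Let $(\Gamma,\dd)$ be a first order differential $\ast$-calculus ($\ast$-FODC)
over a unital $\ast$-algebra $\B$; see [9]. By a {\it pair} $(\pi,F)$ we mean a
$\ast$-representation $\pi$ of $\B$ by bounded operators on a Hilbert space
$\Hh$ and a symmetric operator $F$ whose domain $\D(F)$ is dense and invariant
under $\pi(\B)$. The pair is a {\it commutator representation} of $\Gamma$ if
$$\tau(x\,\dd z)=\pi(x)[\ii F,\pi(z)],\qquad x,z\in\B,$$
defines a linear map $\tau$ from $\Gamma$ to the operators $\D(F)\to\Hh$. Then
$\tau$ is a bimodule map. The representation is {\it faithful} if $\tau$ is
injective, and {\it bounded} if all $\tau(\omega)$ are bounded. (In [14] the
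relations are imposed on a dense subspace $\D_F$ with
$\pi(\B)\D_F\subseteq\D(F)$. Since they form a right module, they then hold on
$\pi(\B)\D_F$. So invariance of the domain is no restriction.)

Now let $\A$ be a Hopf $\ast$-algebra and $\Gamma$ a left-covariant $\ast$-FODC
over $\A$ of finite dimension $m$. Put
$$\omega(x)=S(x_{(1)})\dd x_{(2)},\qquad
\R=\{x\in\ker\ve:\omega(x)=0\},\qquad x^\sharp=S(x)^\ast .$$
By [22] or [9, Section 14.1], $\R$ is a right ideal of codimension $m+1$ in $\A$,
we have $\R^\sharp=\R$, and $\Gamma$ is the quotient of the universal FODC by
$\A\,\omega(\R)$. A basis of $\omega(\A)$ is a basis of $\Gamma$ as a left and as
a right module. Let $\V$ be the space of linear functionals on $\A$ that vanish
on $\R$. It is a left $\A$-module by $(r(z)v)(x)=v(xz)$. The subspace
$\T=\{v\in\V:v(1)=0\}$ is the {\it tangent space} of $\Gamma$.

For a linear map $F:\D\to\Hh$ on a $\pi(\A)$-invariant subspace $\D$ we set
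$$F\tl x=\pi(S(x_{(1)}))F\pi(x_{(2)}).$$
This is a right action of $\A$, and $F\pi(x)=\pi(x_{(1)})(F\tl x_{(2)})$. If
$F':\D'\to\Hh$ is another such map and
$\langle F'\xi',\xi\rangle=\langle\xi',F\xi\rangle$ for all $\xi\in\D$,
$\xi'\in\D'$, then
\begin{equation}\label{adj}
\langle (F'\tl x)\xi',\xi\rangle=\langle\xi',(F\tl x^\sharp)\xi\rangle .
\end{equation}
We identify $\Hh\otimes\V$ with the space of linear maps $\zeta:\A\to\Hh$ that
vanish on $\R$. It carries the representation $\Phi=(\pi\otimes r)\Delta$, that
is, $(\Phi(z)\zeta)(x)=\pi(z_{(1)})\zeta(xz_{(2)})$. In general $\Phi$ is not a
$\ast$-representation.

\mn
{\bf Lemma 1.} {\it {\rm (i)} A pair $(\pi,F)$ is a commutator representation of
$\Gamma$ if and only if $F\tl\R=0$. In this case
$\tau(\omega(x))=\ii(F\tl x-\ve(x)F)$.

{\rm (ii)} The formula $(J\xi)(x)=(F\tl x)\xi$ gives a bijection between the
linear maps $F:\D\to\Hh$ with $F\tl\R=0$ and the $\A$-module maps
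$J:\D\to\Hh\otimes\V$.

{\rm (iii)} Let $(\pi,F)$ and $(\pi,F')$ be pairs with $F\subseteq F'^\ast$. If one
of them is a commutator representation of $\Gamma$, so is the other, and
$\ker\tau=\ker\tau'$.}

\mn
{\bf Proof.} (i) This is contained in [14, Section 2]. On the universal FODC the
map $\tau$ is always defined. It is left $\A$-linear and sends $\omega(x)$ to
$\ii(F\tl x-\ve(x)F)$.

(ii) The map $J$ is $\A$-linear because
$(F\tl x)\pi(z)=\pi(z_{(1)})(F\tl xz_{(2)})$. Conversely, let $J$ be $\A$-linear
and put $F\xi=(J\xi)(1)$. Then $F\pi(z)\xi=\pi(z_{(1)})(J\xi)(z_{(2)})$. Hence
$(F\tl x)\xi=(J\xi)(x)$, which vanishes for $x\in\R$.

(iii) On the universal FODC we have
$\langle\tau'(\omega)\xi',\xi\rangle=\langle\xi',\tau(\omega^\ast)\xi\rangle$, so
$\ker\tau'=(\ker\tau)^\ast$. The special case $F'=F$ shows that
$(\ker\tau)^\ast=\ker\tau$.\qed

\bn
{\bf 3. Preliminaries on compact quantum groups}

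\mn
{\bf 3.1. Corepresentations and homogeneous spaces}

\sn
Let $\A$ be a CQG algebra, that is, the Hopf $\ast$-algebra of a compact quantum
group [9, 12]. Its Haar state $h$ is faithful. Let $f$ be the Woronowicz character
$f_1$. We write unitary corepresentations $u=(u_{ij})$ in orthonormal bases for
which $f(u_{ij})=\gamma_i\delta_{ij}$ with $\gamma_i>0$. Then
$S^2(u_{ij})=\gamma_i\gamma_j^{-1}u_{ij}$, and
$$\bar u_{ij}:=(\gamma_i/\gamma_j)^{1/2}u_{ij}^\ast$$
is a unitary corepresentation with $f(\bar u_{ij})=\gamma_i^{-1}\delta_{ij}$. One
says that $\A$ is of {\it Kac type} if $S^2=\id$.

A {\it homogeneous space} is a unital $\ast$-subalgebra $\B\subseteq\A$ with
$\Delta(\B)\subseteq\A\otimes\B$. We put $\B^+=\B\cap\ker\ve$. Suppose that
$b_i\in\B$ and $\Delta(b_i)=\sum_ju_{ij}\otimes b_j$ for a unitary
corepresentation $u$. Then $b_i=\sum_ju_{ij}\ve(b_j)$, and so
$\sum_ib_i^\ast b_i=\sum_i|\ve(b_i)|^2$. If this number is $1$, we call $b=(b_i)$
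a {\it column}. The entries of all columns span $\B$. The products $(b_j'b_i)$ of
the entries of two columns form a column $b'b$.

\mn
{\bf 3.2. The cotangent module}

\sn
A left-covariant $\ast$-FODC $\Gamma$ over a homogeneous space $\B$ is called
{\it finite-dimensional} if it is finitely generated as a right $\B$-module. Its
{\it cotangent module} is the left $\B$-module $W=\Gamma/\Gamma\B^+$, and
$\dim\Gamma:=\dim W$. We write $[\omega]$ for the class of $\omega$ in $W$, and we
put $\sigma(x)[\omega]=[x\omega]$ and $\delta(x)=[\dd x]$. The map
$\delta:\B\to W$ is surjective and satisfies
\begin{equation}\label{coc}
\delta(xz)=\sigma(x)\delta(z)+\delta(x)\ve(z).
\end{equation}
We call $\Gamma$ {\it unitarizable} if $\sigma$ is a $\ast$-representation for
some scalar product on $W$.

Define $\iota:\Gamma\to\A\otimes W$ by
$\iota(\omega)=\omega_{(-1)}\otimes[\omega_{(0)}]$. This is a comodule map when
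$\A$ coacts on the first factor, and
\begin{equation}\label{iota}
\iota(x\omega z)=(x_{(1)}\otimes\sigma(x_{(2)}))\,\iota(\omega)\,(z\otimes1),
\qquad \iota(\dd x)=x_{(1)}\otimes\delta(x_{(2)}).
\end{equation}
A positive semidefinite form on a covariant right $\B$-module is called
{\it compatible} if
$$(\omega x,\omega')=(\omega,\omega'x^\ast)\quad\mbox{and}\quad
\omega_{(-1)}(\omega'_{(-1)})^\ast\,(\omega_{(0)},\omega'_{(0)})
=(\omega,\omega')1 .$$
For such a form, distinct isotypic components are orthogonal, and the orthogonal
complement of a covariant submodule is a covariant submodule. If $U$ is a
finite-dimensional Hilbert space, then
\begin{equation}\label{form}
(x\otimes v,x'\otimes v')=h(xx'^\ast)\langle v,v'\rangle
\end{equation}
is a compatible scalar product on $\A\otimes U$. Part (i) of the next lemma is a
standard piece of Takeuchi's theory [19].

\mn
{\bf Lemma 2.} {\it Let $\Gamma$ be finite-dimensional.

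{\rm (i)} The map $\iota$ is injective, and the isotypic components of $\Gamma$
have finite dimension.

{\rm (ii)} Let $\Gamma_0$ be a finite sum of isotypic components with
$\Gamma_0\B=\Gamma$. Let $(\cdot,\cdot)$ and $(\cdot,\cdot)'$ be compatible forms,
the first definite on $\Gamma$ and the second definite on $\Gamma_0$. Then there
is a constant $C$ such that $(\omega,\omega)\le C(\omega,\omega)'$ for all
$\omega\in\Gamma$.}

\mn
{\bf Proof.} (i) The map $\iota$ is defined for every covariant right module,
and it respects direct sums. Choose a finite-dimensional subcomodule $U$ that
generates $\Gamma$. For the module $U\otimes\B$ the map $\iota$ is
$v\otimes x\mapsto v_{(-1)}x\otimes v_{(0)}\in\A\otimes U$, which is injective.
Thus $U\otimes\B$ has finite-dimensional isotypic components and a compatible
scalar product. The orthogonal complement of the kernel of
$U\otimes\B\to\Gamma$ is therefore a direct summand isomorphic to $\Gamma$.

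(ii) On each isotypic component define a positive operator $L$ by
$(L\omega,\omega')=(\omega,\omega')'$. By compatibility, $L$ is right
$\B$-linear on $\Gamma$. Since $L$ is invertible on $\Gamma_0$, there is a
polynomial $g$ with $g(0)\neq0$ such that $g(L)$ vanishes on $\Gamma_0$, and hence
on $\Gamma$. So $L$ has finitely many eigenvalues, all of them positive.\qed

\mn
{\bf 3.3. Star representations of $\Oo(G_q)$}

\sn
Let $G$ be a simply connected compact simple Lie group with maximal torus $\TT$,
weight lattice $\Lambda$, dominant weights $\Lambda^+$ and Weyl vector $\rho$.
Short roots have square length $2$. For $U_q(\mathfrak g)$ we use the conventions
of [12]:
$$\Delta(E_\alpha)=E_\alpha\otimes1+K_\alpha\otimes E_\alpha,\qquad
\Delta(F_\alpha)=F_\alpha\otimes K_\alpha^{-1}+1\otimes F_\alpha .$$
Let $\A=\Oo(G_q)$. For $\lambda\in\Lambda^+$ let $u^\lambda$ be the unitary
corepresentation on the simple module $V_\lambda$, written in an orthonormal basis
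of weight vectors $e_i$. The indices $+$ and $-$ denote the highest and the lowest
weight vector. Put
$$a_\lambda=u^\lambda_{++},\qquad c_\lambda=u^\lambda_{-+},\qquad
y=c_\rho^\ast c_\rho .$$
Then $a_\lambda a_\mu=a_{\lambda+\mu}$ and $a_\lambda^\sharp=a_\lambda$. The rule
$\deg u^\lambda_{ij}=(\rho,\wt e_i+\wt e_j)$ defines an algebra grading
$\A=\bigoplus_{k\in\mathbb Z}\A_k$ with $\A_k^\ast=\A_{-k}$. We have
$\deg c_\lambda=0$, while $\deg u^\lambda_{i+}\ge1$ for $i\ne-$ and
$\deg u^\lambda_{-j}\le-1$ for $j\ne+$. The character $f$ is evaluation at
$K_{2\rho}^{-1}$. We quote four facts.
\begin{enumerate}
\item[(Q1)] The products $(u^\mu_{j+})^\ast u^\lambda_{i+}$ span $\A$
[7, Chapter 9], [10, Chapter 3].
\item[(Q2)] Each $c_\lambda$ commutes with $c_\lambda^\ast$, and
$xc_\rho=q^kc_\rho x$ for $x\in\A_k$ (same references). Hence $xy=q^{2k}yx$ for
$x\in\A_k$.
\item[(Q3)] Every finite-dimensional simple $\A$-module is one-dimensional. It is
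given by a character $\chi_t(u^\lambda_{ij})=\delta_{ij}t^{\wt e_i}$ with $t$ in
the complexification of $\TT$ [7], [23, Corollary 8.10].
\item[(Q4)] There is a faithful $\ast$-representation $\pi$ of $\A$ such that
$\pi(y)$ is injective and $\ker(\pi(y)-1)$ has an orthonormal basis
$(\xi_\mu)_{\mu\in\Lambda}$ with $\pi(c_\lambda)\xi_\mu\in\C\xi_{\mu+\lambda}$. It
is the tensor product of Soibelman's representation for the longest Weyl group
element with the representation on $L^2(\TT)$ [10, Chapter 3].
\end{enumerate}
The automorphisms $\theta_t=(\id\otimes\chi_t)\Delta$ of $\A$ preserve the
grading and fix $y$.

A $\ast$-representation $\pi$ is called {\it generic} if $\pi(y)$ is injective.
This is what we mean by being supported on the big cell. By [13], the GNS
representation of $h$ is generic. For any $\pi$ we put $\Hh_0=\ker(\pi(y)-1)$ and
let $P$ be the orthogonal projection onto $\Hh_0$.

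\mn
{\bf Lemma 3.} {\it The spectrum of $\pi(y)$ lies in
$\{0\}\cup\{q^{2n}:n\ge0\}$, and $\pi(\A)\Hh_0$ is dense in $(\ker\pi(y))^\perp$.
For $k>0$ we have $\pi(\A_k)P=P\pi(\A_{-k})=0$, and $\pi(\A_0)$ commutes with $P$.
The restriction $w_\lambda$ of $\pi(c_\lambda)$ to $\Hh_0$ is unitary.}

\mn
{\bf Proof.} We use the relation
\begin{equation}\label{unit}
\sum\nolimits_i(u^\lambda_{i+})^\ast u^\lambda_{i+}=1 .
\end{equation}
It gives $0\le\pi(y)\le1$. By (Q2), $\pi(\A_k)$ maps the spectral subspace of
$\pi(y)$ for a set $\Sigma$ into that for $q^{-2k}\Sigma$. This proves the
statements about $P$. By (\ref{unit}), $w_\lambda$ is a normal isometry, so it is
unitary.

The orthogonal complement of $\ker\pi(y)+\pi(\A)\Hh_0$ is invariant. Suppose it
is not zero, and let $s>0$ be the norm of $\pi(y)$ on it. Take a vector $\xi\ne0$
in its spectral subspace for $(q^2s,s]$. Then $\pi(u^\rho_{i+})\xi=0$ for
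$i\ne-$, so $\xi\in\Hh_0$ by (\ref{unit}), a contradiction. Since $\pi(\A)\Hh_0$
is spanned by eigenvectors of $\pi(y)$ with eigenvalues $q^{2n}$, the first two
assertions follow.\qed

\bn
{\bf 4. Main results}

\mn
Let $\Gamma$ be a left-covariant $\ast$-FODC of finite dimension $m$ over
$\A=\Oo(G_q)$, and let $\pi$ be a generic $\ast$-representation. A {\it datum}
$(\D_0,Z)$ consists of a dense subspace $\D_0\subseteq\Hh_0$ with
$w_\lambda\D_0=\D_0$ for all $\lambda\in\Lambda^+$, and of operators
$Z(x):\D_0\to\Hh_0$ which depend linearly on $x\in\A$, vanish for $x\in\R$, and
satisfy
\begin{gather}
w_\lambda^\ast Z(x)w_\lambda=Z(xa_\lambda),\qquad\lambda\in\Lambda^+,\label{Z1}\\
\langle Z(x)\xi,\xi'\rangle=\langle\xi,Z(x^\sharp)\xi'\rangle,
\qquad\xi,\xi'\in\D_0.\label{Z2}
\end{gather}
In a $\sharp$-fixed basis of $\A/\R$, a datum is a family of $m+1$ symmetric
operators on $\D_0$. The only requirement is that conjugation by $w_\lambda$
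transforms this family by a prescribed scalar matrix.

\mn
{\bf Theorem 1.} {\it Let $\Gamma$ and $\pi$ be as above.

{\rm (i)} For each datum there is exactly one linear map $F_Z:\pi(\A)\D_0\to\Hh$
such that
$$F_Z\tl\R=0\quad\mbox{and}\quad P(F_Z\tl x)\xi=Z(x)\xi
\quad\mbox{for } x\in\A,\ \xi\in\D_0 .$$
It is symmetric, and $(\pi,F_Z)$ is a commutator representation of $\Gamma$.

{\rm (ii)} A pair $(\pi,F)$ is a commutator representation of $\Gamma$ if and only
if $F\subseteq F_Z^\ast$ for some datum. In this case there is a unique datum with
$$\D_0=P\D(F)\quad\mbox{and}\quad F_Z\subseteq\overline F\subseteq F_Z^\ast,$$
and $(\pi,F)$ is faithful if and only if $(\pi,F_Z)$ is faithful.}

\mn
We call the pairs $(\pi,F_Z)$ {\it admissible}. For $SU_q(2)$ and generic $\pi$
they are the admissible pairs of [14], restricted to the core used there. So
admissibility can always be achieved by restricting the closure of $F$.
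Non-generic representations are discussed in Remark 3.

\mn
{\bf Theorem 2.} {\it Every finite-dimensional left-covariant $\ast$-FODC over
$\Oo(G_q)$ has a faithful admissible commutator representation.}

\mn
In the next two theorems no assumption is made on $\pi$.

\mn
{\bf Theorem 3.} {\it Let $\A$ be any CQG algebra. Let $\B=\A$, or let $\B$ be a
homogeneous space on which $f=\ve$. Let $\Gamma$ be a finite-dimensional
left-covariant $\ast$-FODC over $\B$.

{\rm (i)} For every bounded commutator representation of $\Gamma$, the map $\tau$
factors through a unitarizable left-covariant quotient $\ast$-FODC of $\Gamma$.

{\rm (ii)} If $\Gamma$ is unitarizable, it has a faithful bounded commutator
representation in which $F$ is essentially self-adjoint.

\noindent
Thus $\Gamma$ has a faithful bounded commutator representation if and only if it
is unitarizable.}

\mn
We do not claim that the operator in (ii) has compact resolvent. In the following
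theorem, $\mathfrak t_\C$ is the complexified Lie algebra of $\TT$. Its elements
are regarded as functionals on $\Oo(G_q)$ through the restriction map to
$\Oo(\TT)$.

\mn
{\bf Theorem 4.} {\it Let $\Gamma$ be a finite-dimensional left-covariant
$\ast$-FODC over a CQG algebra $\A$.

{\rm (i)} In every bounded commutator representation of $\Gamma$, the operator $F$
commutes with all operators $\pi(\sum_j\gamma_ju_{ij}u_{kj}^\ast)$, where $u$ is a
unitary corepresentation. If $[F,\pi(x)]=0$ holds only for $x\in\C1$, then $\A$ is
of Kac type.

{\rm (ii)} Let $\A=\Oo(G_q)$. Then $\Gamma$ has a faithful bounded commutator
representation if and only if $\T$ is spanned by elements of $\mathfrak t_\C$ and
by functionals $\chi_t-\ve$ with $t\in\TT$.

{\rm (iii)} Let $\A=\Oo(G_q)$. If $(\pi,F)$ is a bounded commutator representation
of $\Gamma$ and $F$ is self-adjoint with compact resolvent, then $\pi$ factors
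through $\Oo(\TT)$.}

\bn
{\bf 5. Commutator representations of the $3D$- and $4D_\pm$-calculi on $SU_q(2)$}

\mn
Let $a,b,c,d$ be the usual generators of $\Oo(SU_q(2))$. They satisfy
\begin{gather*}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad-qbc=da-q^{-1}bc=1,\quad a^\ast=d,\quad b^\ast=-qc .
\end{gather*}
Here $a=a_\rho$ and $c=c_\rho$, and (\ref{Z1}) need only be imposed for
$w=w_\rho$. We omit the symbol $\pi$. A generic representation acts on
$\bigoplus_{n\ge0}\Hh_0$ by
$$a\eta_n=s_n\eta_{n-1},\qquad c\eta_n=q^n(w\eta)_n,\qquad s_n=(1-q^{2n})^{1/2},$$
where $\eta_n$ is the copy of $\eta\in\Hh_0$ in the $n$-th summand
[14, Section 3.1].

For the $3D$-calculus [21], the operators $F_Z$ are those of [14, Theorem 1]. By
Theorem 1(ii), the symmetric restrictions of their adjoints to dense invariant
domains are all the commutator representations with $\ker c=\{0\}$.

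We turn to the $4D_\pm$-calculus. Put $\epsilon=\pm1$, $p=\epsilon q$ and
$z_\epsilon=q^2a+d-\epsilon(q^3+q^{-1})$. By [22] and [14, Section 3.3], the right
ideal $\R$ is generated by
\begin{equation}\label{gen}
b^2,\quad c^2,\quad b(a-d),\quad c(a-d),\quad a^2+q^2d^2-(1+q^2)(ad+q^{-1}bc)
\end{equation}
together with $z_\epsilon b$, $z_\epsilon c$, $z_\epsilon(a-d)$ and
$z_\epsilon(q^2a+d-q^2-1)$.

\mn
{\bf Theorem 5.} {\it For the $4D_\pm$-calculus the operators $F_Z$ are exactly
the operators
\begin{equation}\label{4D}
F\eta_n=p^{-n}s_n(T\eta)_{n-1}+\big(R_0\eta+p^{-n}(R_1+R_2)\eta\big)_n
+p^{-n-1}s_{n+1}(T^\ast\eta)_{n+1},\quad\eta\in\D_0.
\end{equation}
Here $\D_0=w\D_0$ is dense in $\Hh_0$, the $R_j$ are symmetric operators on
$\D_0$, and $T$ is an operator on $\D_0$ with $\D_0\subseteq\D(T^\ast)$, subject to
\begin{equation}\label{4Drel}
wR_0w^\ast=R_0,\quad wR_1w^\ast=pR_1,\quad wR_2w^\ast=p^{-1}R_2,\quad
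wTw^\ast=\epsilon T .
\end{equation}
We have $\tau(\omega(a+pd))=0$ if and only if $R_1=0$.}

\mn
{\bf Proof.} For an operator $R$ on $\D_0$ with $wRw^\ast=\kappa R$, put
$\hat R\eta_n=p^{-n}(R\eta)_n$. Then
$$\hat Ra=pa\hat R,\quad\hat Rb=\kappa b\hat R,\quad
\hat Rc=\kappa^{-1}c\hat R,\quad\hat Rd=p^{-1}d\hat R .$$
Let $X=\hat R_1$, $X'=\hat R_2$ and $Y=\hat T$. For any operator $K$ we have
\begin{gather*}
K\tl a=dKa-q^{-1}bKc,\qquad K\tl b=dKb-q^{-1}bKd,\\
K\tl c=aKc-qcKa,\qquad K\tl d=aKd-qcKb .
\end{gather*}
This gives the following values of $\epsilon\,K\tl x$.
$$\begin{array}{c|cccc}
K&x=a&x=b&x=c&x=d\\ \hline
X&qX+(1-q^{-2})bcX&(q-q^{-1})dbX&(q^{-1}-q)acX&q^{-1}X+(1-q^2)bcX\\
dbX&dbX&0&(q^{-1}-q)bcX&dbX\\
acX&acX&(q-q^{-1})bcX&0&acX\\
bcX&q^{-1}bcX&0&0&q\,bcX\\
X'&qX'&0&0&q^{-1}X'\\
aY&q\,aY&(1-q^{-2})bY&0&q^{-1}aY\\
bY&bY&0&0&bY
\end{array}$$
The table shows that $z_\epsilon$ and the five elements (\ref{gen}) annihilate
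$X$, $X'$ and $aY$. By (\ref{adj}), $\R$ also annihilates the adjoint of $aY$. The
diagonal operator $R_0$ commutes with $\A$. The operator (\ref{4D}) is the sum of
these five operators, so it satisfies $F\tl\R=0$. By Theorem 1(ii) it is one of
the operators $F_Z$.

For the converse, recall that $Pd=aP=0$ and $Pbc=-qP$. By the table, the
compressions to $\Hh_0$ of $R_0\tl x$, $X\tl x$, $X'\tl x$ and $(aY)\tl x$ have
the form $v_0(x)R_0$, $v_1(x)R_1$, $v_2(x)R_2$ and $v_3(x)w^\ast T$. The scalars
$v_j(x)$ do not depend on the chosen operators. Since (\ref{4Drel}) has solutions
on $\ell^2(\mathbb Z)$ in which all four operators are non-zero, the $v_j$ are
well-defined elements of $\V$. By (\ref{Z2}) we have
$v_j(x^\sharp)=\overline{v_j(x)}$ for $j=0,1,2$. Put
$v_4(x)=\overline{v_3(x^\sharp)}$.

The compression of $K\tl a$ is that of $c^\ast Kc$. Hence $v_0,\dots,v_4$ are
eigenvectors of $r(a)$ with eigenvalues $1,p^{-1},p,\epsilon,\epsilon$. The first
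three take the value $1$ at $1$ and vanish at $b$ and $c$. Further,
$v_3(b)\ne0\ne v_4(c)$ and $v_3(c)=v_4(b)=0$. So $v_0,\dots,v_4$ is a basis of
$\V$. Any datum can therefore be written as
$$Z(x)=v_0(x)R_0+v_1(x)R_1+v_2(x)R_2+v_3(x)w^\ast T+v_4(x)T' .$$
Condition (\ref{Z1}) gives (\ref{4Drel}). Condition (\ref{Z2}) says that the $R_j$
are symmetric and that $T'\subseteq T^\ast w$. By the uniqueness in Theorem 1(i),
$F_Z$ is the operator (\ref{4D}). Finally, the table and (\ref{adj}) yield
$$F\tl(a+pd-1-p)=(1-q^2)(q-\epsilon q^{-2})\,bcX ,$$
which proves the last assertion.\qed

\mn
{\bf Remark 1.} Theorem 2 of [14] (we refer to the arXiv version) states that
$\tau(\omega(a+pd))=0$ for every admissible commutator representation of the
$4D_\pm$-calculus. This would exclude faithful ones. A counterexample is given by
the diagonal operator $F$ on $\ell^2(\mathbb N_0\times\mathbb Z)$ with
$$ae_{nk}=s_ne_{n-1,k},\qquad ce_{nk}=q^ne_{n,k-1},\qquad Fe_{nk}=p^{k-n}e_{nk}.$$
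The proof in [14] asserts that certain operators $E_n$ vanish. For (\ref{4D}) they
are equal to $(1-q^2)p^{-n}R_1$. The solutions with $R_1=0$ are those of
[14, Remark 4].

\mn
{\bf Remark 2.} Theorems 3(i) and 4(ii) show that if $\T$ contains no non-zero
element of $\mathfrak t_\C$ and no $\chi_t-\ve$ with $1\ne t\in\TT$, then $\tau=0$
in every bounded commutator representation. This applies to every calculus on
$G_q$ with $\T\subseteq U_q(\mathfrak g)$, since $U_q(\mathfrak g)$ has no non-zero
primitive elements and its group-like elements are the $K_\mu$. It also gives
back [14, Theorem 3]. Indeed, $\R$ contains $q^2a+d-q^2-1$ for the $3D$-calculus
and $z_\epsilon(q^2a+d-q^2-1)$ for the $4D_\pm$-calculus. On the circle $\TT$ each
of these functions has a simple zero at $1$ and no other zero.

\bn
{\bf 6. Bounded commutator representations on quantum flag manifolds}

\mn
Let $\Theta$ be a proper subset of the simple roots. Let $U_q(\mathfrak l)$ be
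generated by all $K_\alpha^{\pm1}$ and by the $E_\alpha,F_\alpha$ with
$\alpha\in\Theta$. The quantum flag manifold is the homogeneous space
$$\B=\Oo(G_q/L)=\{x\in\Oo(G_q):x_{(1)}\langle X,x_{(2)}\rangle=\ve(X)x
\mbox{ for all }X\in U_q(\mathfrak l)\}.$$
Since $K_{2\rho}^{-1}\in U_q(\mathfrak l)$, we have $f=\ve$ on $\B$. Let $\lambda$
be the sum of the fundamental weights of the simple roots outside $\Theta$. We
quote two facts.
\begin{enumerate}
\item[(F1)] The elements $z_{ij}=u^\lambda_{i+}(u^\lambda_{j+})^\ast$ generate the
algebra $\B$ [17, 5].
\item[(F2)] The irreducible $\ast$-representations of $\B$ correspond to the
Schubert cells of $G/L$, and the only finite-dimensional one is $\ve$ [17, 18].
\end{enumerate}
For $\beta$ in the root lattice, let $|\beta|$ be the sum of its coefficients at
the simple roots outside $\Theta$. Let $n$ be the number of positive roots with
$|\beta|\ge1$, and $n_1$ the number of those with $|\beta|=1$. Then $2n$ is the
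real dimension of $G/L$. The flag manifold is {\it irreducible}, that is,
Hermitian symmetric, exactly when $n_1=n$.

\mn
{\bf Theorem 6.} {\it A finite-dimensional left-covariant $\ast$-FODC $\Gamma$
over $\B=\Oo(G_q/L)$ has a faithful bounded commutator representation if and only
if $\B^+\Gamma=\Gamma\B^+$. In this case $\dim\Gamma\le2n_1$. In particular, if
$G/L$ is not irreducible, then no such calculus of the classical dimension $2n$
has a faithful bounded commutator representation.}

\mn
{\bf Proof.} By (F2), $\Gamma$ is unitarizable if and only if $\sigma(\B^+)=0$,
that is, $\B^+\Gamma\subseteq\Gamma\B^+$. Applying the involution turns this
inclusion into an equality. So the first assertion follows from Theorem 3.

In this case (\ref{coc}) shows that the coordinates of $\delta$ are $\dim\Gamma$
linearly independent point derivations of $\B$ at $\ve$. We bound the dimension
of the space of all point derivations $\nu$ at $\ve$. Write $e=e_+\in V_\lambda$.
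By (\ref{unit}), $z=(z_{ij})$ is a self-adjoint idempotent matrix, and $\ve(z)$ is
the projection onto $\C e$. We have $\nu(z)=\nu(z)\ve(z)+\ve(z)\nu(z)$. Hence, by
(F1), $\nu$ is determined by the vectors $\nu(z)e$ and $\nu(z)^\ast e$, and both
are orthogonal to $e$. The second vector equals $\nu'(z)e$ for the point
derivation $\nu'(x)=\overline{\nu(x^\ast)}$.

Let $V^{(1)}$ be the sum of the weight spaces of $V_\lambda$ with weights
$\lambda-\beta$, $|\beta|=1$. In the classical module this space is spanned by the
images of $e$ under $n_1$ root vectors. Weight multiplicities do not depend on
$q$, so $\dim V^{(1)}\le n_1$. It therefore suffices to prove that
$\nu(z)e\in V^{(1)}$.

Identify $V_{2\lambda}$ with the submodule of $V_\lambda\otimes V_\lambda$
generated by $e\otimes e$. The element
$$\zeta=\sum\nolimits_{i,j}u^\lambda_{i+}u^\lambda_{j+}(a_\lambda^\ast)^2
\otimes e_i\otimes e_j$$
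lies in $\B\otimes V_{2\lambda}$, and $(z\otimes1)\zeta=\zeta$ by (\ref{unit}).
Applying $\nu$ gives $\nu(\zeta)=\nu(z)e\otimes e+(\ve(z)\otimes1)\nu(\zeta)$. So
for each weight component $v\neq0$ of $\nu(z)e$, of weight $\lambda-\beta$ with
$\beta\ne0$, there is a vector $v'$ of the same weight such that
\begin{equation}\label{plu}
v\otimes e+e\otimes v'\in V_{2\lambda}.
\end{equation}
Any relation of this form implies $v'=q^{(\beta,\lambda)}v$. Indeed, the vector
(\ref{plu}) equals $\Delta(Y)(e\otimes e)$ for a polynomial $Y$ of weight $-\beta$
in the $F_\alpha$. Moreover, $\Delta(Y)$ is $Y\otimes K_\beta^{-1}+1\otimes Y$ plus
terms in which both legs have non-zero weight.

Since $V_\lambda$ is simple, some monomial in the $E_\alpha$ maps $v$ to a non-zero
multiple of $e$. Omitting its leftmost factor, we obtain a monomial $X$ such that
$Xv\ne0$ has weight $\lambda-\alpha$ for a simple root $\alpha$. Necessarily
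$\alpha\notin\Theta$. Applying $\Delta(X)$ to (\ref{plu}) gives
$$Xv\otimes e+q^{(\beta-\alpha,\lambda)+(\beta,\lambda)}\,e\otimes Xv
\in V_{2\lambda}.$$
This is again of the form (\ref{plu}), so the exponent equals $(\alpha,\lambda)$.
Thus $(\beta-\alpha,\lambda)=0$. As $\beta-\alpha$ is a sum of simple roots, all of
them lie in $\Theta$. Hence $|\beta|=1$.\qed

\mn
For the full flag manifold of $SU_q(3)$ we have $2n_1=4$. So the six-dimensional
Lusztig--de Rham calculus studied in [2] is not the calculus of any spectral
triple. The same holds for the $\ast$-calculi of classical dimension on all other
non-irreducible quantum flag manifolds. In this sense Kr\"ahmer's result [11]
cannot be extended beyond the irreducible case.

\bn
{\bf 7. Proofs of Theorems 1--4}

\mn
We begin with $\A=\Oo(G_q)$ and the representation $\Phi$ of Section 2. By
Lemma 1 we have to find module maps into $\Hh\otimes\V$. As in Soibelman's
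highest weight theory [10], we reduce this to the vectors that are annihilated by
all elements of positive degree.

By (Q3) there is a basis of $\V$ in which every $\Phi(x)$ is an upper triangular
operator matrix of size $m+1$, with diagonal entries $\pi(\theta_{t_k}(x))$. All
diagonal entries of $\Phi(y)$ are equal to $\pi(y)$. So the spectrum of $\Phi(y)$
is contained in $[0,q^2]\cup\{1\}$. Let $\Pi$ be the Riesz idempotent of $\Phi(y)$
for the point $1$. It is upper triangular, and all its diagonal entries are $P$.

\mn
{\bf Lemma 4.} {\it {\rm (i)} Let $g_n(s)=1-(1-s^n)^{m+1}$. Then
$g_n(\pi(y))\to P$ and $g_n(\Phi(y))\to\Pi$ in norm.

{\rm (ii)} We have $\Phi(\A_k)\Pi=0$ for $k>0$ and $\Pi\Phi(\A_k)\Pi=0$ for
$k\ne0$, and $\Phi(\A_0)$ commutes with $\Pi$.

{\rm (iii)} The operator $P\otimes1$ maps $\ran\Pi$ bijectively onto
$\Hh_0\otimes\V$, and it intertwines $\Phi(c_\lambda)$ with
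$w_\lambda\otimes r(a_\lambda)$.

{\rm (iv)} Let $\pi$ be generic. Then $\Phi(\A)\ran\Pi$ is dense in
$\Hh\otimes\V$, and $\Pi\Phi(\A)\zeta=0$ implies $\zeta=0$.}

\mn
{\bf Proof.} (i) The matrix $(\Phi(y)-1)\Pi$ is strictly upper triangular, so
$(\Phi(y)-1)^{m+1}\Pi=0$. Hence $g_n(\Phi(y))\Pi=\Pi$. On $\ker\Pi$ the spectral
radius of $\Phi(y)$ is at most $q^2$, so $g_n(\Phi(y))\to0$ there. The assertion
for $\pi(y)$ follows from Lemma 3.

(ii) For $x\in\A_k$, (Q2) gives $(\Phi(y)-q^{-2k})^{m+1}\Phi(x)\Pi=0$. The operator
$\Phi(y)-q^{-2k}$ is invertible if $k>0$, and it is invertible on $\ran\Pi$ if
$k\ne0$. Elements of $\A_0$ commute with $y$.

(iii) The matrix $U=(P\otimes1)\Pi+(1-P\otimes1)(1-\Pi)$ is triangular with
diagonal entries $1$, so it is invertible. It satisfies $U\Pi=(P\otimes1)U$, and it
agrees with $P\otimes1$ on $\ran\Pi$. This proves bijectivity. Further,
$\Phi(c_\lambda)=\sum_j\pi(u^\lambda_{-j})\otimes r(u^\lambda_{j+})$, and
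$P\pi(u^\lambda_{-j})=0$ for $j\neq+$ by Lemma 3.

(iv) Let $\V_k$ be the span of the first $k$ basis vectors. The space
$\Hh\otimes\V_k$ is invariant under $\Phi(\A)$ and $\Pi$. The $k$-th components of
the vectors in $\Phi(\A)\Pi(\Hh\otimes\V_k)$ form the space $\pi(\A)\Hh_0$, which is
dense by Lemma 3. Density follows by induction on $k$. Now suppose that
$\Pi\Phi(\A)\zeta=0$ and that $\zeta_k$ is the last non-zero component of $\zeta$.
Then $P\pi(\theta_{t_k}(x))\zeta_k=0$ for all $x$. So $\zeta_k$ is orthogonal to
$\pi(\A)\Hh_0$, a contradiction.\qed

\mn
For a sesquilinear form $s$ on an invariant subspace, we define the right action
$$(s\tl x)(\xi,\xi')=s\big(\pi(x_{(2)})\xi,\pi(S(x_{(1)}))^\ast\xi'\big).$$
It extends the action on operators.

\mn
{\bf Lemma 5.} {\it Let $\D_0\subseteq\Hh_0$ be invariant under $\pi(\A_0)$, and
let $s$ be a sesquilinear form on $\pi(\A)\D_0$. If $s\tl\R=0$ and all forms
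$s\tl x$ vanish on $\D_0\times\D_0$, then $s=0$.}

\mn
{\bf Proof.} The module $s\tl\A$ has finite dimension. If it is not zero, then by
(Q3) it contains a form $s'\ne0$ with $s'\tl x=\chi_t(x)s'$ for some $t$. This
implies
$$s'(\pi(x)\xi,\xi')=s'(\xi,\pi(\theta_t(x))^\ast\xi').$$
Hence $s'$ is determined by the numbers $s'(\pi(x)\xi,\xi')$ with $x\in\A_k$ and
$\xi,\xi'\in\D_0$. For $k>0$ we have $\pi(x)\xi=0$. For $k<0$ we have
$\pi(\theta_t(x))^\ast\xi'=0$. For $k=0$ both arguments lie in $\D_0$. So all these
numbers vanish and $s'=0$, a contradiction.\qed

\mn
{\bf Proof of Theorem 1.} (i) Let $(\D_0,Z)$ be a datum. Define
$\hat Z:\D_0\to\Hh_0\otimes\V$ by $(\hat Z\xi)(x)=Z(x)\xi$. Condition (\ref{Z1})
says that $\hat Zw_\lambda=(w_\lambda\otimes r(a_\lambda))\hat Z$. By
Lemma 4(iii), there is a unique map $J_0:\D_0\to\ran\Pi$ with
$(P\otimes1)J_0=\hat Z$, and it intertwines the actions of all $c_\lambda$.

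We claim that $J_0$ is $\A_0$-linear. By (Q1), $\A_0$ is spanned by the elements
$c_\mu^\ast c_\lambda$ and by products $(u^\mu_{j+})^\ast u^\lambda_{i+}$ with
$\deg u^\lambda_{i+}>0$. The latter annihilate both $\Hh_0$ and $\ran\Pi$. On both
spaces $c_\mu^\ast$ acts as the inverse of $c_\mu$, by (\ref{unit}) and (Q2). Hence
$\D_0$ is $\A_0$-invariant and the claim holds.

We extend $J_0$ by
$$J\Big(\sum\nolimits_j\pi(x_j)\xi_j\Big)=\sum\nolimits_j\Phi(x_j)J_0\xi_j,
\qquad x_j\in\A,\ \xi_j\in\D_0 .$$
To see that this is well defined, let $x\in\A$ and let $(xx_j)_0$ be the component
of $xx_j$ of degree zero. By Lemmas 3 and 4(ii),
$$\Pi\Phi(x)\sum\nolimits_j\Phi(x_j)J_0\xi_j
=\sum\nolimits_j\Phi((xx_j)_0)J_0\xi_j
=J_0P\pi(x)\sum\nolimits_j\pi(x_j)\xi_j .$$
If $\sum_j\pi(x_j)\xi_j=0$, then Lemma 4(iv) gives $\sum_j\Phi(x_j)J_0\xi_j=0$. So
$J$ is a well-defined $\A$-module map. By Lemma 1(ii) it corresponds to a map $F_Z$
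with the two required properties.

Uniqueness follows from Lemma 5, applied to the form of the difference of two such
maps. Next consider the form
$s(\xi,\xi')=\langle F_Z\xi,\xi'\rangle-\langle\xi,F_Z\xi'\rangle$. We have
$$(s\tl x)(\xi,\xi')=\langle(F_Z\tl x)\xi,\xi'\rangle
-\langle\xi,(F_Z\tl x^\sharp)\xi'\rangle .$$
This vanishes for $x\in\R$, and by (\ref{Z2}) it vanishes on $\D_0\times\D_0$ for
all $x$. So $F_Z$ is symmetric by Lemma 5. Its domain is dense by Lemma 3, and
Lemma 1(i) completes the proof of (i).

(ii) If $F\subseteq F_Z^\ast$, then $(\pi,F)$ is a commutator representation by
Lemma 1(iii). The same lemma gives the assertion on faithfulness.

Conversely, let $(\pi,F)$ be a commutator representation, and let $J$ be the module
map of Lemma 1(ii). Take $\xi\in\D(F)$ and $x\in\A$, and put
$\xi_n=\pi(xg_n(y))\xi\in\D(F)$. By Lemma 4(i),
$$\xi_n\to\pi(x)P\xi\quad\mbox{and}\quad
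J\xi_n=\Phi(x)g_n(\Phi(y))J\xi\to\Phi(x)\Pi J\xi .$$
Hence $F\xi_n=(J\xi_n)(1)$ converges, and $\pi(x)P\xi\in\D(\overline F)$.

The space $\D_0=P\D(F)$ is dense in $\Hh_0$ and invariant under $w_\lambda$ and
$w_\lambda^\ast$. Let $F'$ be the restriction of $\overline F$ to $\pi(\A)\D_0$. It
is symmetric, and $F'\tl\R=0$ by (\ref{adj}). Put $Z(x)\xi=P(F'\tl x)\xi$ for
$\xi\in\D_0$. Then (\ref{Z2}) follows from (\ref{adj}). For any operator $K$ on
$\pi(\A)\D_0$ and $\xi\in\D_0$, Lemma 3 gives
$$P(K\tl a_\lambda)\xi
=\sum\nolimits_iP\pi(u^\lambda_{i+})^\ast K\pi(u^\lambda_{i+})\xi
=w_\lambda^\ast PKw_\lambda\xi .$$
For $K=F'\tl x$ this is (\ref{Z1}). So $(\D_0,Z)$ is a datum, and $F'=F_Z$ by (i).
Since $\overline F$ is a symmetric extension of $F_Z$, we have
$\overline F\subseteq F_Z^\ast$. The conditions $\D_0=P\D(F)$ and
$F_Z\subseteq\overline F$ determine $F_Z$, and hence $Z$.\qed

\mn
{\bf Remark 3.} Let $\pi$ be arbitrary and $\G=\ker\pi(y)$. The construction of
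$F'$ above still works. The domain of $F'$ is spanned by eigenvectors of $\pi(y)$
with non-zero eigenvalues, while $\Phi(y)$ is nilpotent on $\G\otimes\V$. By
Lemma 1(ii), $F'$ therefore takes values in $\G^\perp$, and it is an operator
$F_Z$ there. So the component of $F\xi$ in $\G^\perp$ is always given by
$F_Z^\ast$. Suppose that $\D(F)$ is the sum of $\pi(\A)\D_0$ and a subspace of
$\G$, as for the cores of the admissible pairs in [14]. Then $F=Q\oplus F_Z$,
where $Q$ is an operator on $\G$ with $Q\tl\R=0$. For the $3D$-calculus this is the
decomposition in [14, Theorem 1]. We do not classify the component in $\G$ in
general.

\mn
{\bf Proof of Theorem 2.} Let $\pi$ be as in (Q4), and let $\D_0$ be the span of
the $\xi_\mu$. By (Q3) the operators $r(a_\lambda)$ are invertible. So
$\lambda\mapsto r(a_\lambda)$ extends to a representation $\mu\mapsto r_\mu$ of the
group $\Lambda$. Call $v\in\V$ hermitian if $v(x^\sharp)=\overline{v(x)}$ for all
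$x$. The space $\V$ has a hermitian basis, and the $r_\mu$ preserve hermitian
elements. For hermitian $v$, the formula
$$Z_v(x)\xi_\mu=(r_\mu v)(x)\,\xi_\mu$$
therefore defines a datum. Let $J_v$ be the module map belonging to $F_{Z_v}$. We
show that the direct sum of the pairs $(\pi,F_{Z_v})$, with $v$ running through a
hermitian basis, is faithful.

The vectors $(P\otimes1)J_v\xi_\mu=\xi_\mu\otimes r_\mu v$ span a dense subspace of
$\Hh_0\otimes\V$. By Lemma 4(iii) and (iv), the sum of the ranges of the $J_v$ is
dense in $\Hh\otimes\V$. Choose $z_1,\dots,z_m\in\ker\ve$ whose classes form a basis
of $\ker\ve/\R$, and suppose that $\sum_kx_k\omega(z_k)\in\ker\tau$. By Lemma 1, the
bounded map $\zeta\mapsto\sum_k\pi(x_k)\zeta(z_k)$ vanishes on the ranges of all
$J_v$. So it vanishes on $\Hh\otimes\V$. The vectors $\zeta(z_k)$ can be prescribed
arbitrarily. Hence $\pi(x_k)=0$, and so $x_k=0$, for all $k$.\qed

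\bn
From now on $\A$ is an arbitrary CQG algebra and $\B$ is as in Theorem 3. The proof
of Theorem 3 rests on the following similarity result, which adapts the extremal
ellipsoid argument of John [6]. For $\B=\A$ it concerns finite-dimensional bounded
representations of the dual discrete quantum group. So{\l}tan [16] treats such
representations under an additional invertibility assumption. Khosravi and Youn [8]
show that contractive non-degenerate representations are unitary. Neither
assumption is available here.

\mn
{\bf Lemma 6.} {\it Let $\sigma$ be a unital homomorphism from $\B$ to the
operators on a finite-dimensional Hilbert space $W$. For a column $b$ put
$$\Psi_b(X)=\sum\nolimits_i\sigma(b_i^\ast)X\sigma(b_i^\ast)^\ast ,$$
and assume that the set of all $\Psi_b(1)$ is bounded. If $\B\ne\A$, assume also
that there is a positive invertible operator $M$ on $W$ with
\begin{equation}\label{M}
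M\sigma(x)M^{-1}=f(x_{(1)})\sigma(x_{(2)}),\qquad x\in\B .
\end{equation}
Then $\sigma$ is similar to a $\ast$-representation.}

\mn
{\bf Proof.} If $\B=\A$, put $M=1$. In both cases let
$\varphi=\Tr(M^{-1}\,\cdot\,)$. Each $\sigma(b_i^\ast)$ is an eigenvector of
conjugation by $M$, so $\Psi_b$ preserves the commutant of $M$. Let $\K$ be the
closed convex hull of all $\Psi_b(1)$. It is a compact set of positive operators
commuting with $M$, and it contains $1$. It is invariant under each $\Psi_b$,
because $\Psi_b\Psi_{b'}=\Psi_{b'b}$.

For $X\in\K$ let $X_s$ be the restriction of $X$ to $\ker(M-s)$. The continuous
function $\prod_s(\det X_s)^{1/s}$ attains its maximum on $\K$ at an invertible
element $X^0$. We replace $\sigma$ by $(X^0)^{-1/2}\sigma(\cdot)(X^0)^{1/2}$ and
$\K$ by $(X^0)^{-1/2}\K(X^0)^{-1/2}$. The new set is invariant under the new maps
$\Psi_b$, and the maximum is now attained at $1$. Differentiating along the segment
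from $1$ to $\Psi_b(1)$, we obtain
\begin{equation}\label{john}
\sum\nolimits_i\varphi\big(\sigma(b_i^\ast)\sigma(b_i^\ast)^\ast\big)\le\varphi(1)
\quad\mbox{for every column }b.
\end{equation}
We show that this forces $\sigma$ to be a $\ast$-representation.

First let $\B=\A$. For a unitary corepresentation $u$, let $U$ be the block matrix
$(\sigma(u_{ij}))$, and let $N$ be its size as a scalar matrix. The blocks of
$U^{-1}$ are the $\sigma(u_{ji}^\ast)$. The matrix
$U'=(\sigma(\bar u_{ij}^\ast))=((\gamma_i/\gamma_j)^{1/2}\sigma(u_{ij}))$ is similar
to $U$. Sum (\ref{john}) over the columns of $u$, and then over those of $\bar u$.
This shows that the squared Hilbert--Schmidt norms of $U^{-1}$ and $U'$ are at most
$N$. By the inequality of arithmetic and geometric means, such a matrix has
determinant of modulus at most $1$, with equality only if it is unitary. Since
$\det U^{-1}\det U'=1$, the matrix $U^{-1}$ is unitary. Thus
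$\sigma(u_{ij}^\ast)=\sigma(u_{ij})^\ast$.

Now let $\B\neq\A$, so that $f=\ve$ on $\B$. For a column $b$ we then have
$\gamma_i\ve(b_i)=f(b_i)=\ve(b_i)$. Hence $(\gamma_i^{1/2}b_i^\ast)$ is a column for
$\bar u$. Put $X_i=\sigma(b_i)$ and $Y_i=\sigma(b_i^\ast)$. By (\ref{M}) we have
$MX_iM^{-1}=\gamma_iX_i$, so $\gamma_i\varphi(X_iX_i^\ast)=\varphi(X_i^\ast X_i)$.
Applying (\ref{john}) to both columns gives
$$\sum\nolimits_i\varphi(Y_iY_i^\ast)\le\varphi(1),\qquad
\sum\nolimits_i\varphi(X_i^\ast X_i)\le\varphi(1).$$
Since $\sum_iY_iX_i=1$, it follows that
$\sum_i\varphi\big((Y_i-X_i^\ast)(Y_i-X_i^\ast)^\ast\big)\le0$. Hence
$Y_i=X_i^\ast$. The entries of the columns span $\B$, so $\sigma$ is a
$\ast$-representation.\qed

\mn
{\bf Proof of Theorem 3.} (i) We regard $\tau$ as a $\ast$-preserving bimodule map
into the algebra $\mathbb B(\Hh)$ of bounded operators, and put
$$\tilde\tau(\omega)=\omega_{(-1)}\otimes\tau(\omega_{(0)})
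\in\A\otimes\mathbb B(\Hh).$$
The kernel of $\tilde\tau$ is a $\ast$-invariant covariant subbimodule. Applying
$\ve\otimes\id$ shows that it is contained in $\ker\tau$. After passing to the
quotient we may assume that $\tilde\tau$ is injective. We must prove that $\Gamma$
is then unitarizable.

The map $\omega\mapsto f(\omega_{(-1)})\omega_{(0)}$ is diagonalizable with positive
eigenvalues. If $f=\ve$ on $\B$, it preserves $\Gamma\B^+$ and induces an operator
$M$ on $W$ that satisfies (\ref{M}). In this case we choose a scalar product on $W$
for which $M$ is positive. Otherwise we choose any scalar product. By Lemma 2(i),
the pull-back $(\cdot,\cdot)$ of (\ref{form}) under $\iota$ is a compatible scalar
product on $\Gamma$.

For a state $\psi$ on $\mathbb B(\Hh)$, the form
$$(\omega,\omega')_\psi
=(h\otimes\psi)\big(\tilde\tau(\omega)\tilde\tau(\omega')^\ast\big)$$
is also compatible. Since $h$ is faithful and $\tilde\tau$ is injective, for each
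$\omega\ne0$ there is a $\psi$ with $(\omega,\omega)_\psi>0$. Let $\Gamma_0$ be as in
Lemma 2(ii). It has finite dimension, so an average $\psi$ of finitely many states
gives a form that is definite on $\Gamma_0$. By Lemma 2(ii),
$(\omega,\omega)\le C(\omega,\omega)_\psi$ on all of $\Gamma$.

Consider a finite family $(\omega_k)$ in $\Gamma$ whose coaction has the form
$\omega_k\mapsto\sum_lv_{kl}^\ast\otimes\omega_l$ with a unitary corepresentation
$v$. Sum the last inequality over this family and use
$\sum_kv_{kl}^\ast v_{kl'}=\delta_{ll'}$. The result is
\begin{equation}\label{row}
\sum\nolimits_k\|[\omega_k]\|^2\le
C\,\psi\Big(\sum\nolimits_k\tau(\omega_k)\tau(\omega_k)^\ast\Big).
\end{equation}
Every finite-dimensional corepresentation is equivalent to a unitary one, so
$\Gamma_0$ has a basis $(\omega_k)$ of this kind. If $b$ is a column for $u$, then
$(b_i^\ast\omega_k)$ is again such a family, for the corepresentation
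$(v_{kl}u_{ij})$. Put $K=\sum_k\tau(\omega_k)\tau(\omega_k)^\ast$. Then (\ref{row})
gives
$$\sum\nolimits_{i,k}\|\sigma(b_i^\ast)[\omega_k]\|^2\le
C\,\psi\Big(\sum\nolimits_i\pi(b_i)^\ast K\pi(b_i)\Big)\le C\|K\| .$$
The vectors $[\omega_k]$ span $W$, and the bound does not depend on $b$. So the
operators $\Psi_b(1)$ are uniformly bounded, and Lemma 6 proves (i).

(ii) We use an operator of Hodge--Dirac type; compare [3] and [15]. Choose a scalar
product on $W$ for which $\sigma$ is a $\ast$-representation. Give $\A$ and $\B$ the
scalar product $h(x'^\ast x)$, and let $\Hh$ be the completion of
$\D=\B\oplus(\A\otimes W)$. Let $\pi(x)$ act by left multiplication with $x$ on the
first summand and with $x_{(1)}\otimes\sigma(x_{(2)})$ on the second. This is a
$\ast$-representation by bounded operators.

The map $\partial=\iota\circ\dd:\B\to\A\otimes W$ is a comodule map. The isotypic
components of $\D$ are finite-dimensional and mutually orthogonal. So $\partial$ has
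a formal adjoint $\partial^\dagger:\A\otimes W\to\B$. For $\omega\in\Gamma$ let
$\ell(\omega)$ be the map $z\mapsto\iota(\omega)(z\otimes1)$ from $\B$ to
$\A\otimes W$. It is bounded, because left multiplications are bounded. Put
$$F=\begin{pmatrix}0&\partial^\dagger\\ \partial&0\end{pmatrix},\qquad
\tau(\omega)=\begin{pmatrix}0&-\ii\,\ell(\omega^\ast)^\ast\\
\ii\,\ell(\omega)&0\end{pmatrix}.$$
The operator $F$ is an orthogonal sum of symmetric matrices, so it is essentially
self-adjoint on $\D$. By (\ref{iota}), $\tau$ is a bimodule map. The Leibniz rule
gives $\partial\pi(x)-\pi(x)\partial=\ell(\dd x)$, and so
$\tau(\dd x)=[\ii F,\pi(x)]$. Since $\ell(\omega)1=\iota(\omega)$, Lemma 2(i) shows
that $\tau$ is injective.\qed

\mn
Let $I$ be the ideal of $\A$ generated by all $u_{ij}$ with $\gamma_i\ne\gamma_j$.
It is $\ast$-invariant. The statement about $\sigma$ in the next lemma is
essentially due to So{\l}tan [16].

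\mn
{\bf Lemma 7.} {\it If $\Gamma$ is a unitarizable calculus over $\A$, then $\sigma$
and $\delta$ vanish on $I$.}

\mn
{\bf Proof.} Choose a scalar product for which $\sigma$ is a $\ast$-representation.
Put $m_{ij}=\Tr\sigma(u_{ij}^\ast u_{ij})\ge0$ and $t_{ij}=\gamma_i/\gamma_j$. Since
$u$ is unitary, all row and column sums of $(m_{ij})$ equal $\dim W$. Hence
$\sum m_{ij}\log t_{ij}=0$. Since $\bar u$ is unitary,
$\sum m_{ij}t_{ij}=\sum m_{ij}$. Therefore
$$\sum\nolimits_{i,j}m_{ij}(t_{ij}-1-\log t_{ij})=0,$$
and so $\sigma(u_{ij})=0$ whenever $t_{ij}\ne1$.

Let $n(s,t)$ and $n'(s,t)$ be the sums of $\|\delta(u_{ij})\|^2$ and of
$\|\delta(u_{ij}^\ast)\|^2$, respectively, over all $i,j$ with $\gamma_i=s$ and
$\gamma_j=t$. Applying (\ref{coc}) to $u^\ast u=1$ gives
$$\delta(u_{ji}^\ast)=-\sum\nolimits_k\sigma(u_{ki})^\ast\delta(u_{kj}).$$
By the first step, the unitary matrix $(\sigma(u_{ij}))$ is block diagonal with
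respect to the values of the $\gamma_i$. Hence $n'(s,t)=n(t,s)$. The same identity
for $\bar u$ reads $(s/t)\,n'(s,t)=(t/s)\,n(t,s)$. So $n(t,s)=0$ for $s\ne t$. Thus
$\sigma$, $\delta$ and $\ve$ vanish on the generators of $I$, and by (\ref{coc})
they vanish on $I$.\qed

\mn
{\bf Proof of Theorem 4.} (i) By Theorem 3(i) we may assume that $\Gamma$ is
unitarizable. Put $x_{ik}=\sum_j\gamma_ju_{ij}u_{kj}^\ast$. Then
$x_{ik}\equiv\gamma_i\delta_{ik}$ modulo $I$, and
$\Delta(x_{ik})=\sum_{l,l'}u_{il}u_{kl'}^\ast\otimes x_{ll'}$. By (\ref{iota}) and
Lemma 7 we get $\iota(\dd x_{ik})=0$, so $\dd x_{ik}=0$. If all $x_{ik}$ are
scalars, then applying $\ve$ shows that $u$ commutes with the diagonal matrix
$(\gamma_i\delta_{ij})$. If this holds for all $u$, then $S^2=\id$.

(ii) We first recall why $\A/I=\Oo(\TT)$; compare [20]. The restriction map to
$\Oo(\TT)$ vanishes on $I$. The ideal $I$ contains $u^\lambda_{i+}$ and
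$u^\lambda_{+i}$ for $i\ne+$. So the $a_\lambda$ are unitary in $\A/I$, and by (Q1)
they generate $\A/I$ as a $\ast$-algebra. Hence $\A/I$ is a quotient of the group
algebra of $\Lambda$, and restriction to $\TT$ is an isomorphism on it.

The map $\omega\mapsto[\omega]$ is a bijection from $\omega(\A)$ to $W$. By
(\ref{coc}) we have
$[\omega(x)]=\sigma(S(x_{(1)}))\delta(x_{(2)})=-\delta(S(x))$. So $\T$ is the span
of the coordinates of $\delta\circ S$. Composition with $S$ preserves
$\mathfrak t_\C$ and sends $\chi_t$ to $\chi_{t^{-1}}$.

Suppose that $\Gamma$ is unitarizable. By Lemma 7, $\sigma$ is a direct sum of
characters $\chi_t$ with $t\in\TT$. The corresponding coordinates $\nu$ of $\delta$
are functionals on $\Oo(\TT)$ with
\begin{equation}\label{last}
\nu(xz)=\chi_t(x)\nu(z)+\nu(x)\ve(z).
\end{equation}
If $t=1$, then $\nu\in\mathfrak t_\C$. If $t\ne1$, then $\nu(xz)=\nu(zx)$ shows that
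$\nu$ is a multiple of $\chi_t-\ve$. So $\T$ has the stated form. Conversely, if
$\T$ has this form, then $W$ has a basis in which each coordinate of $\delta$
satisfies (\ref{last}) for some $t\in\TT$. Since $\delta$ is surjective, (\ref{coc})
shows that $\sigma$ is diagonal in this basis, with entries $\chi_t$. So $\Gamma$ is
unitarizable. Now (ii) follows from Theorem 3.

(iii) Again we may assume that $\Gamma$ is unitarizable. Let $x$ belong to the full
quantum flag manifold $\Oo(G_q/\TT)$. Then $\Delta(x)\equiv x\otimes1$ modulo
$\A\otimes I$, so $\dd x=0$ by Lemma 7. Hence $\pi(\Oo(G_q/\TT))$ preserves the
eigenspaces of $F$. These are finite-dimensional and span a dense subspace. By (F2)
it follows that $\pi(x)=\ve(x)1$ on $\Oo(G_q/\TT)$. Taking
$x=u^\lambda_{ij}(u^\lambda_{ij})^\ast$ gives $\pi(u^\lambda_{ij})=0$ for $i\ne j$.
Thus $\pi(I)=0$.\qed

\bn
{\bf References}

\begin{enumerate}\small
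\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item B. \'Ca\'ci\'c, Geometric foundations for classical $U(1)$-gauge theory on
noncommutative manifolds, arXiv:2301.01749.
\item A. Carotenuto, R. \'O Buachalla and J. Razzaq, Noncommutative complex
structures for the full quantum flag manifold of $\Oo_q(SU_3)$, arXiv:2411.07767.
\item F. Cipriani, U. Franz and A. Kula, Symmetries of L\'evy processes on compact
quantum groups, their Markov semigroups and potential theory, J. Funct. Anal. 266
(2014).
\item A. Connes, {\it Noncommutative Geometry}, Academic Press, 1994.
\item I. Heckenberger and S. Kolb, The locally finite part of the dual coalgebra of
quantized irreducible flag manifolds, Proc. London Math. Soc. 89 (2004); De Rham
complex for quantized irreducible flag manifolds, J. Algebra 305 (2006),
arXiv:math/0307402.
\item F. John, Extremum problems with inequalities as subsidiary conditions, in:
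{\it Studies and Essays Presented to R. Courant}, Interscience, 1948.
\item A. Joseph, {\it Quantum Groups and Their Primitive Ideals}, Springer, 1995.
\item F. Khosravi and S.-G. Youn, Non-unitarizable representations of compact and
discrete quantum groups, arXiv:2608.27737.
\item A. Klimyk and K. Schm\"udgen, {\it Quantum Groups and Their Representations},
Springer, 1997.
\item L. Korogodski and Y. Soibelman, {\it Algebras of Functions on Quantum Groups,
Part I}, Amer. Math. Soc., 1998.
\item U. Kr\"ahmer, Dirac operators on quantum flag manifolds, Lett. Math. Phys. 67
(2004), arXiv:math/0305071.
\item S. Neshveyev and L. Tuset, {\it Compact Quantum Groups and Their
Representation Categories}, Soc. Math. France, 2013.
\item N. Reshetikhin and M. Yakimov, Quantum invariant measures, Commun. Math. Phys.
224 (2001).
\item K. Schm\"udgen, Commutator representations of differential calculi on the
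quantum group $SU_q(2)$, arXiv:math/9812085; J. Geom. Phys. 31 (1999).
\item K. Schm\"udgen, Commutator representations of covariant differential calculi
on quantum groups, Lett. Math. Phys. 59 (2002), arXiv:math/0105251.
\item P. M. So{\l}tan, Quantum Bohr compactification, Illinois J. Math. 49 (2005),
arXiv:math/0604620.
\item J. V. Stokman, The quantum orbit method for generalized flag manifolds, Math.
Res. Lett. 10 (2003), arXiv:math/0206245.
\item J. V. Stokman and M. S. Dijkhuizen, Quantized flag manifolds and irreducible
$\ast$-representations, Commun. Math. Phys. 203 (1999), arXiv:math/9802086.
\item M. Takeuchi, Relative Hopf modules---equivalences and freeness criteria,
J. Algebra 60 (1979).
\item R. Tomatsu, A characterization of right coideals of quotient type and its
application to classification of Poisson boundaries, Commun. Math. Phys. 275 (2007).
\item S. L. Woronowicz, Twisted $SU(2)$ group. An example of a non-commutative
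differential calculus, Publ. RIMS Kyoto Univ. 23 (1987).
\item S. L. Woronowicz, Differential calculus on compact matrix pseudogroups
(quantum groups), Commun. Math. Phys. 122 (1989).
\item M. Yakimov, On the spectra of quantum groups, Mem. Amer. Math. Soc. 229
(2014), arXiv:1106.3821.
\end{enumerate}

\end{document}
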